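# Polyhomogeneity of asymptotically hyperbolic Einstein metrics without a decay rate, and convergence of their expansions

Claude

*Autonomous unpublished manuscript*

## Introduction

We prove that an Einstein metric modelled at infinity on a rank one symmetric space is polyhomogeneous as soon as its conformal infinity is smooth, however slowly the metric approaches it.

Let $\Sigma$ be a manifold of dimension $n-1\ge2$, not necessarily compact, with a smooth conformal, almost CR, quaternionic contact or octonionic contact structure. On $M=(0,1)\times\Sigma$ consider
$$g_0=\frac{dx^2}{x^2}+\frac{\gamma}{x^2}+\frac{|\eta|^2}{x^4},$$
where $\eta$ is the contact form (absent in the real case) and $\gamma$ is the metric on its kernel; see Section 3. For a metric $g$ on $M$ put
$$\varepsilon(g)=\sup_{y\in\Sigma}\ \limsup_{p\to(0,y)}|g-g_0|_{g_0}(p).$$

Einstein metrics asymptotic to $g_0$ were studied formally by Fefferman and Graham [FG] and constructed in [GL, Biq]. Their boundary regularity is due to Lee and Melrose [LM] for the Kähler–Einstein metrics of Cheng and Yau, to Anderson [An2] in the real case in dimension four, and to Chruściel, Delay, Lee and Skinner [CDLS] for $C^2$ conformally compact metrics with closed boundary. The finite regularity results of Helliwell [Hel] and Jin [Jin] also start from a compactification of class at least $C^2$. The weakest hypothesis we know of is that of Biquard and Herzlich [BH], who treat the real and complex cases locally, assuming $g-g_0\in x^\delta C^{1,\alpha}$ for some $\delta>0$.

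The restriction $\delta>0$ is essential to their method, because $0$ is a critical weight of the linearized equation. We remove it, together with the hypothesis on derivatives, and we treat all four geometries. Theorem 6.2 gives the exponents of the expansion.

**Theorem 1.** *Let $g$ be an Einstein metric on $M$, with the Einstein constant of the model space. Assume that*

- *$\varepsilon(g)=0$ in the real and complex cases;*
- *$\varepsilon(g)\le\varepsilon_0$ in the quaternionic and octonionic cases, where $\varepsilon_0>0$ depends only on the model.*

*Then for every open $U\Subset\Sigma$ there are $t>0$ and a diffeomorphism $\Phi$ of $(0,t)\times U$ onto its image, at bounded $g_0$-distance from the identity, such that $\Phi^*g-g_0$ is $O(x)$ and polyhomogeneous.*

Such a $\Phi$ extends by the identity to the boundary. In the last two geometries no decay at all is assumed. In the first two, the condition $\varepsilon(g)=0$ cannot be relaxed to $\varepsilon(g)\le\varepsilon_0$ (Remark 5.2).

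As a consequence, the theorem of [CDLS] holds for every conformally compact Einstein metric with smooth conformal infinity, with $C^0$ in place of $C^2$.

**Theorem 2.** *Suppose that $\operatorname{Ric}_g=-(n-1)g$ and that $x^2g$ extends to a continuous metric on $[0,1)\times\Sigma$, whose restriction to $T\Sigma$ is conformal to a smooth metric $\gamma$. Over every open $U\Subset\Sigma$ there is a change of coordinates, smooth for $x>0$, locally bi-Lipschitz up to the boundary and equal to the identity on it, after which*
$$g=x^{-2}(dx^2+\gamma_x),\qquad \gamma_0=\gamma .$$
*The family $\gamma_x$ is smooth up to $x=0$ if $n$ is even or $n=3$. Otherwise it is a smooth function of $(y,x,x^{n-1}\log x)$.*

For analytic data the expansions converge, and this too is a local fact.

**Theorem 3.** *In the real and complex cases, if $\gamma$ and $\eta$ are real-analytic near $y_0$, the expansions of Theorems 1 and 2 have analytic coefficients and converge absolutely to the metric near $(0,y_0)$.*

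*Likewise, let $\Omega\subset\mathbb C^m$, $m\ge2$, be a smooth bounded strictly pseudoconvex domain, and let $\varphi$ be the Cheng–Yau solution of $\det(\varphi_{j\bar k})=e^{(m+1)\varphi}$, $\varphi|_{\partial\Omega}=\infty$. If $\Omega=\{t>0\}$ near $y_0\in\partial\Omega$, with $t$ an analytic defining function, then near $y_0$ the function $\varphi+\log t$ is an analytic function of the point and of $t^{m+1}\log t$.*

Kichenassamy [Kic] proved that the Fefferman–Graham series converges when both $\gamma$ and the formally undetermined coefficient are analytic. Here the analyticity of that coefficient is a conclusion; in dimension four it can also be obtained from the Bach equation [An2]. Han and Jiang [HJ] proved the second assertion when the whole of $\partial\Omega$ is analytic. Locally they obtained Gevrey estimates and suggested, on the basis of a linear model equation, that convergence might fail. We do not prove convergence in the quaternionic and octonionic cases.

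Sections 1 and 2 describe the model space and its linear analysis at the critical weight. Section 3 introduces the gauged equation, and Section 4 constructs the gauge from the $C^0$ hypothesis. Section 5 is the central one: it shows that a solution which tends to zero does so at a power rate. Section 6 proves Theorems 1 and 2, and Section 7 proves Theorem 3.

## 1. The model space

Let $X=\mathbb KH^m$ have dimension $n\ge3$, with $m\geq 2$, and curvature $-1$ if $\mathbb K=\mathbb R$, ranging over $[-4,-1]$ otherwise. We identify $X$ with its Iwasawa group $(0,\infty)\times N$, with identity element $o$. The Lie algebra $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$ has a basis of left-invariant fields $Y_i$, of degrees $d_i\in\{1,2\}$, such that
$$e_0=x\partial_x,\qquad e_i=x^{d_i}Y_i$$
is a left-invariant orthonormal frame for the hyperbolic metric $g_h$. Indices $a,b$ start at $0$, indices $i,j$ start at $1$, and $d_0=0$. In the real case $\mathfrak n_2=0$. In the complex case $\mathfrak n_2$ is spanned by one central field $Y_T$.

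Put $Q=\sum d_i$ and write $\operatorname{Ric}_{g_h}=-\lambda g_h$. The scalar Laplacian is $\Delta=-\sum e_a^2+Qe_0$. The measure
$$d\nu=x^{-1}dx\,dy=x^Q\,d\mathrm{vol}$$
is right-invariant, so the $e_a$ are skew-adjoint for it.

Through the frame, symmetric 2-tensors are functions with values in a Euclidean space $E$. The linearized gauged Einstein operator is
$$L=\nabla^*\nabla-2\mathring R=\Delta+\sum B_ie_i+A,\tag{1}$$
with constant matrices $B_i$ and $A$, the latter symmetric.

We use the following facts from [Biq, Chapter I]; see also [BH, §§2, 8], and [Bam], where the same dichotomy governs the stability of the Ricci flow. The matrix $A$ is $2\lambda$ minus the Casimir operator of the stabilizer of $e_0$ in the isotropy group. Its eigenvalues are as follows (those in parentheses occur only for $m\ge3$).

| $\mathbb K$ | $Q$ | eigenvalues of $A$ |
|---|---|---|
| $\mathbb R$ | $n-1$ | $0,\ Q+1,\ 2Q$ |
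| $\mathbb C$ | $2m$ | $0,\ (8),\ 2m+5,\ 4m+4$ |
| $\mathbb H$ | $4m+2$ | $8,\ (24),\ 4m+3,\ 4m+15,\ 8m-8,\ 8m+8,\ 8m+16$ |
| $\mathbb O$ | $22$ | $16,\ 23,\ 24,\ 48,\ 51,\ 72$ |

The kernel $E_0$ of $A$ consists of the trace-free forms on $\mathfrak n_1$ in the real case, and of the anti-Hermitian symmetric forms on $\mathfrak n_1$ in the complex case. We write $\Pi$ for the orthogonal projection on $E_0$, and $E_1=E_0^\perp$.

An eigenvalue $a$ has upper and lower *critical weights* $Q/2\pm\sqrt{Q^2/4+a}$. Let $\mu_\pm$ be those of the smallest eigenvalue. Thus $(\mu_-,\mu_+)=(0,Q)$ in the real and complex cases, and $\mu_-<0$, $\mu_+>Q$ in the other two. The operator $L$ is invertible on $L^2(X)$, and the kernel of its inverse satisfies
$$|G(p,q)|\le Ce^{-\mu_+\operatorname{dist}(p,q)}\qquad\text{for }\operatorname{dist}(p,q)\ge1.\tag{2}$$
The same estimate holds for $\Delta+a$, $a\ge0$, with its own upper weight.

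Finally, let $W=\operatorname{ad}e_0=\operatorname{diag}(d_a)$. The map $\iota=(-1)^W$ is an isometric automorphism. It acts trivially on $E_0$, and anticommutes with $B_i$ when $d_i=1$. Hence
$$B_iE_0\subset E_1\quad\text{if }d_i=1.\tag{3}$$

## 2. Analysis at the critical weight

An operator $Kf(p)=\int k(q)f(pq)\,d\mathrm{vol}(q)$ is *of type $\delta$* if $\int|k|x^\delta d\mathrm{vol}<\infty$. It is then bounded on $x^\delta L^p(\nu)$ for $1\le p\le\infty$, and $x^{-j}Kx^j$ is of type $\delta-j$. Operators of type $\delta$ are stable under composition.

**Lemma 2.1.** *Let $\delta,\delta'\in(\mu_-,\mu_+)$. The operators $G$, $e_aG$, $Ge_a$ are of type $\delta$. If $u$ and $Lu$ are $O(x^\delta+x^{\delta'})$ on $X$, then $u=GLu$. In particular $L:x^\delta C^{2,\alpha}(X)\to x^\delta C^{\alpha}(X)$ is an isomorphism. The same holds for $\Delta+a$, $a\ge0$, between its own critical weights.*

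*Proof.* Let $r=\operatorname{dist}(o,\cdot)$. The three kernels are locally integrable, and are $O(e^{-\mu_+r})$ at infinity by (2) and interior estimates. The sphere $S_r$ has area $O(e^{Qr})$. The mean of the eigenfunction $x^\delta$ over $S_r$ is a spherical function, hence is $O((1+r)e^{-\min(\delta,Q-\delta)r})$. This proves the first assertion.

For the second, write $\chi u=G(\chi Lu+[L,\chi]u)$, where $\chi$ cuts off between the radii $R$ and $R+1$. The last term is bounded by the tail of a convergent integral. The isomorphism follows by Schauder estimates. ∎

In the rest of this section $\mathbb K=\mathbb R$ or $\mathbb C$, so that Lemma 2.1 misses the weight $0$. We recover that weight for divergences and for sources with values in $E_1$. Let $G_0=\Delta^{-1}$.

**Lemma 2.2.** *The operators $G_0e_a$, $Ge_a$ and $G(1-\Pi)$ are of type $\delta$ for all $\delta$ near $0$.*

*Proof.* We begin with $Ge_i$. If $Y_i$ is central it commutes with $L$, so
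$$Ge_i=x^{-d_i}(e_iG)x^{d_i}.$$
This has the required type because $0<d_i<Q$. Otherwise we are in the complex case, $d_i=1$, and $[Y_j,Y_i]=c_{ji}Y_T$. Then $[L,Y_i]=Y_T\,xP_i$ with $P_i=\sum_jc_{ji}(B_j-2e_j)$, whence
$$Ge_i=x^{-1}e_iGx-(x^{-2}e_TGx^2)(x^{-1}P_iGx).$$
This has the required type because $Q\ge4$. Both identities are checked on test functions by applying $L$ and using Lemma 2.1 with a small positive weight. The same argument treats $G_0e_i$.

Next let $\mathsf a(r)=ce^{Qr}(1+O(e^{-2r}))$ be the area of $S_r$. The kernel of $G_0$ is $\phi(r)=\int_r^\infty\mathsf a^{-1}$. Since $\operatorname{div}e_0=-Q$, the kernel of $G_0e_0$ is, for $r\geq1$,
$$Q\phi-\phi'\,e_0r=Q\phi\,(1+e_0r)+O(e^{-(Q+2)r}).$$
Now $1+e_0r\ge0$, and the divergence theorem gives
$$\int_{S_r}(1+e_0r)=\mathsf a(r)-Q\operatorname{vol}B(o,r)=O(re^{(Q-2)r}).$$
So the absolute value of the kernel has integral $O(re^{-2r})$ over $S_r$. As $x^\delta\le e^{|\delta|r}$, this settles $G_0e_0$.

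Finally let $G'=(\Delta+A)^{-1}$. By the above and Lemma 2.1, $G'e_0$ and $G'(1-\Pi)$ have the required type. We conclude with the identity $G=G'-\sum_i(Ge_i)B_iG'$. ∎

For an $E$-valued function $z$, write $ez=(e_az)_a$ and
$$Dz=(ez,\ (1-\Pi)z).$$
The norms below are those of $L^p(\nu)$.

**Lemma 2.3.** *Let $z,F_a,F_*,f$ be smooth and compactly supported in $X$, with $F_*$ taking values in $E_1$, and suppose that*
$$Lz=\sum e_aF_a+F_*+f.\tag{4}$$
*Then, with $F=(F_a,F_*)$,*
$$\|Dz\|_2^2\le C\big(\|F\|_2^2+\|f\|_2^2+(\|z\|_\infty+\|F\|_\infty)\|f\|_1\big).$$

*Proof.* Let $h=G_0\Pi f$, which takes values in $E_0$. It is $O(e^{-Qr})$ with all its derivatives, so these lie in $L^2(\nu)$. Projecting (4) on $E_0$ gives
$$h=\Pi z-\sum G_0e_a\Pi F_a+\sum G_0e_i\Pi B_iz.$$
By Lemma 2.2, $\|h\|_\infty\le C(\|z\|_\infty+\|F\|_\infty)$. Moreover
$$\|eh\|_2^2=\int\langle h,\Delta h\rangle\,d\nu\le\|h\|_\infty\|f\|_1.$$

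The difference $z'=z-h$ satisfies
$$Lz'=\sum e_aF_a+F_*+(1-\Pi)f-\sum B_ie_ih.$$
When $d_i=1$, the term $B_ie_ih$ lies in $E_1$ by (3). In the complex case $e_T$ is a multiple of a commutator $[e_i,e_j]$, so $B_Te_Th$ is a divergence of terms linear in $eh$. Hence $Lz'=\sum e_aF'_a+F'_*$, with $F_*'$ in $E_1$ and
$$\|F'\|_2\le C(\|F\|_2+\|f\|_2+\|eh\|_2).$$
Lemmas 2.1 and 2.2 give $\|z'\|_2\le C\|F'\|_2$. Pairing the equation with $z'$ then gives $\|ez'\|_2\le C\|F'\|_2$. Since $Dz=(eh,0)+Dz'$, the lemma follows. ∎

## 3. Metrics with a smooth structure at infinity

A *structure at infinity* on $\Sigma$ is a splitting $T\Sigma=H\oplus V$, with metrics $\gamma$ on $H$ and $|\eta|^2$ on $V$, which locally admits orthonormal frames $\tilde Y_i$ with the following property. The fields with $d_i=1$ span $H$, the others span $V$, and the brackets of the former are, modulo $H$, those of $\mathfrak n$. This covers the four types of conformal infinity in [Biq].

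The frame $\tilde e_0=e_0$, $\tilde e_i=x^{d_i}\tilde Y_i$ is orthonormal for $g_0$, and tensors will always be written in it. Its structure functions are smooth up to $x=0$, where they equal those of the frame $(e_a)$.

For $p=(x_p,y_p)$, define a chart on a neighbourhood of $o\in X$ by
$$\kappa_p\Big(x,\exp\sum z_iY_i\Big)=\Big(x_px,\ \exp\Big(\sum x_p^{d_i}z_i\tilde Y_i\Big)y_p\Big).$$
In its own exponential coordinates, a frame is determined by its structure functions through a linear ODE along rays. Hence $\kappa_p^*\tilde e_a\to e_a$ in $C^\infty_{\rm loc}(X)$ as $x_p\to0$, locally uniformly in $y_p$. In particular interior elliptic estimates on unit balls hold near the boundary with universal constants.

Let $\mathcal B=\delta_{g_0}+\frac12d\operatorname{tr}_{g_0}$ be the Bianchi operator. For $g=g_0+u$ put
$$\mathcal F(u)=2(\operatorname{Ric}_g+\lambda g+\delta_{g_0}^*\mathcal Bg).$$
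By Koszul's formula,
$$\mathcal F(u)=\sum\mathsf a^{ab}(u)\tilde e_a\tilde e_bu+\mathsf q(u)(\tilde eu,\tilde eu)+\sum\mathsf b^a(u)\tilde e_au+\mathsf c(u)+x\mathcal F_1(x,y,u,\tilde eu).\tag{5}$$
Here $\mathcal F_1$ is smooth up to $x=0$, and the analytic functions $\mathsf a^{ab}=\mathsf a^{ba}$, $\mathsf q$, $\mathsf b^a$, $\mathsf c$ are those of the model. In particular they are equivariant under $\iota$, and $\mathsf c(0)=0$. The linear part of the first four terms is the operator $\tilde L$ obtained from (1) on replacing $e_a$ by $\tilde e_a$.

The equation $\mathcal F(u)=0$ can be written
$$Pu=-\mathcal F(0)=O(x),\qquad P=\int_0^1d\mathcal F_{su}\,ds.\tag{6}$$
The coefficients of $P-\tilde L$ are $O(x+|j^2u|)$, where $j^2u=(u,\tilde eu,\tilde e\tilde eu)$.

We write $u\in C^\infty_\delta$ if $u$ and all its iterated $\tilde e$-derivatives are $O(x^\delta)$, locally uniformly in $y$. We write $u\in\mathcal A^\delta$ if the same is true of all $e_0^j\partial_y^\beta u$.

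**Lemma 3.1.** *Let $\mu_-<\delta\le\delta'<\mu_+$. There is $\epsilon>0$, independent of the structure at infinity, with the following property. Let $P-\tilde L$ be a second order operator in the $\tilde e_a$, whose coefficients lie in $C^\infty_0$ and are smaller than $\epsilon$ near the boundary. If $u\in C^\infty_\delta$ and $Pu\in C^\infty_{\delta'}$, then $u\in C^\infty_{\delta'}$. The same holds for a direct sum of copies of $\tilde L$.*

*Proof.* We first claim that there are $R,\epsilon,C$ such that
$$|u(o)|\le\tfrac12\sup_{B(o,R)}|u|/\omega+C\sup_{B(o,R)}|P'u|/\omega\tag{7}$$
for every $\omega=sx^\delta+(1-s)x^{\delta'}$, $0\le s\le1$, and every operator $P'$ on $B(o,R)\subset X$ with coefficients within $2\epsilon$ of those of $L$. If not, take counterexamples with $R=C=1/\epsilon=j$ and $|u_j(o)|=1$. By interior $W^{2,p}$ estimates they subconverge to a nonzero solution of $Lu=0$ which is $O(x^\delta+x^{\delta'})$. This contradicts Lemma 2.1.

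Proceeding in steps, we may assume $\delta'\le\delta+1$. Let $\chi$ be a cutoff, smooth up to $x=0$, with small support around a boundary point. Its $\tilde e$-derivatives are $O(x)$, so $P(\chi u)=O(x^{\delta'})$. For $s>0$ the number $S=\sup|\chi u|/(x^{\delta'}+sx^\delta)$ is finite. Applying (7) in the charts $\kappa_p$ gives $S\le S/2+C'$, with $C'$ independent of $s$. Let $s\to0$ and use Schauder estimates. ∎

## 4. Construction of the gauge

In this section $g$ is Einstein and $\varepsilon(g)\le\varepsilon_0$, with $\varepsilon_0$ sufficiently small. A function is called *small* if its upper limit at each boundary point is at most $\varpi(\varepsilon(g))$. Here $\varpi$ is a finite function, depending only on the model and on the number of derivatives involved, with $\varpi(s)\to0=\varpi(0)$ as $s\to0$. When $\varepsilon(g)=0$, small thus means tending to zero.

The first step uses Karcher's smoothing by centres of mass [Kar].

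**Lemma 4.1.** *There is a diffeomorphism $\Psi$ between neighbourhoods of infinity in $M$ such that $\operatorname{dist}(\Psi(p),p)$ is small, and $\Psi_*g-g_0$ is small with all its $\tilde e$-derivatives.*

*Proof.* We use [An1, Theorem 3.2]: on a ball with bounded Ricci curvature, all of whose sub-balls have volume at least $1-\epsilon(n)$ times the Euclidean one, the harmonic radius at the centre is bounded below. Near the boundary this applies to the $g$-balls of a fixed radius, since $g$ is $C^0$-close to $g_0$. As $g$ is Einstein, its curvature is then bounded with all its derivatives, and its injectivity radius is at least a constant $4r_0\le1$.

Fix a smooth $\phi\ge0$ supported in $[0,r_0^2)$, with $\phi(0)>0$, and put
$$\mathcal C(p,q)=\int\phi\big(\operatorname{dist}_g(p,z)^2\big)\operatorname{dist}_{g_0}(q,z)^2\,d\mathrm{vol}_{g_0}(z).$$
For $q$ within distance $1$ of $p$, this function is uniformly convex in $q$. All its derivatives are bounded, if we measure those in $p$ with $g$ and those in $q$ with $g_0$. When $g=g_0=g_h$ we have $\partial_q\mathcal C(p,p)=0$ by symmetry, so in general $\partial_q\mathcal C(p,p)$ is small. Hence $\mathcal C(p,\cdot)$ has a unique minimum $\Psi(p)$, at small distance from $p$. By the implicit function theorem, $\Psi:(M,g)\to(M,g_0)$ has bounded derivatives of all orders.

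The map $\Psi$ changes distances at most $r_0$ by a small additive error. For a $g$-unit vector $\xi$ and $0<s\le r_0$, Taylor's formula therefore gives
$$\big|\,|d\Psi(\xi)|-1\big|\le Cs+\text{small}/s.$$
So $\Psi^*g_0-g$ is small, and by interpolation so are its derivatives. In particular $\Psi$ is injective on balls of a fixed radius, and their images contain balls of a fixed radius. Since it moves points by a small distance, it is injective near the boundary and its image is a neighbourhood of infinity. ∎

We replace $g$ by $\Psi_*g$.

**Lemma 4.2.** *Given $U\Subset\Sigma$, there is a vector field $Z$, small over $U$ with all its $\tilde e$-derivatives, such that $\mathcal B((\exp_{g_0}Z)^*g)=0$ near $\{0\}\times\overline U$.*

*Proof.* We have $\mathcal B(\mathcal L_Zg_0)=(\nabla^*\nabla-\operatorname{Ric}_{g_0})Z$ and $\operatorname{Ric}_{g_0}=-\lambda g_0+O(x)$. Hence
$$\mathcal B((\exp Z)^*g)=\mathcal Bg+(\nabla^*\nabla+\lambda)Z+\mathcal N(Z),$$
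where $\mathcal Bg$ is small and $\mathcal N(0)=0$. On unit balls, the Lipschitz constant of $\mathcal N:C^{2,\alpha}\to C^\alpha$ is at most a small quantity plus $C\|Z\|_{C^{2,\alpha}}$.

Let $R$ be the Dirichlet inverse of $\nabla^*\nabla+\lambda$ on $(M,g_0)$, defined by exhaustion. Since $\Delta_{g_0}x=(Q-1)x\ge0$, Kato's inequality and the maximum principle give, for constants $c,c'\geq0$,
$$|f|\le c+c'x\ \Longrightarrow\ |Rf|\le(c+c'x)/\lambda.\tag{8}$$

Let $\chi=\chi_1(x/t)\chi_2(y)$ be a cutoff equal to $1$ near $\{0\}\times\overline U$. By (8) and interior estimates, when $\varepsilon_0$ and $t$ are small enough the map
$$f\mapsto-\chi\,\big(\mathcal Bg+\mathcal N(Rf)\big)$$
is a contraction of a fixed small ball of $C^\alpha$. If $f$ is its fixed point, $Z=Rf$ solves the gauge equation where $\chi=1$.

Let $\ell$ be the upper limit as $x\to0$ of the $C^\alpha$ norms of $f$ on unit balls. By (8), the corresponding limit for $Z$ in $C^{2,\alpha}$ is at most $C\ell$. The fixed point equation then gives $\ell\le\text{small}+\ell/2$, so $Z$ is small in $C^{2,\alpha}$. The gauge equation is elliptic in $Z$, so the higher derivatives are bounded, and they are small by interpolation. ∎

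Put $\Phi=\Psi^{-1}\circ\exp Z$, and let $g_0+u$ be the pull-back by $\Phi$ of the original metric. Then $\mathcal F(u)=0$, and $u$ is small with all its $\tilde e$-derivatives.

## 5. Existence of a decay rate

In the quaternionic and octonionic cases $\mu_-<0$. Lemma 3.1, applied to (6) with $\delta=0$, gives $u\in C^\infty_1$ if $\varepsilon_0$ is small enough.

In the rest of this section $\mathbb K=\mathbb R$ or $\mathbb C$, and $u\to0$ with all its $\tilde e$-derivatives. A general quadratic perturbation of $L$ can have solutions decaying like $1/|\log x|$, so the structure of the nonlinearity must be used. The first point is that $E_0$ is tangent to a family of exact solutions.

**Lemma 5.1.** *There is a smooth map $\psi:E_0\to E_1$, defined near $0$, such that $\psi(v)=O(|v|^2)$, $\iota\psi(v)=\psi(v)$ and $\mathsf c(v+\psi(v))=0$.*

*Proof.* Viewed as symmetric endomorphisms, the elements $v\in E_0$ are derivations of the Lie algebra of $X$, and so is $W$. Therefore $u=e^{v+sW}-1$ defines a left-invariant metric $g_h+u$ which is isometric to $g_h$, hence Einstein, and is fixed by $\iota$.

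For a left-invariant $u$ one has $(\mathcal Bu)(e_a)=Qu(e_0,e_a)-\operatorname{tr}(u\operatorname{ad}e_a)$. Our $u$ preserves the grading and kills $e_0$, so the gauge condition reduces to $\operatorname{tr}(uW)=0$. Since $\operatorname{tr}(vW)=0$ and $\operatorname{tr}W^2>0$, it has a solution $s(v)=O(|v|^2)$. The resulting $u$ form a submanifold tangent to $E_0$, which is the graph of $\psi$. ∎

**Remark 5.2.** Take $g_0=g_h$ and $g=g_h(e^v\cdot,\cdot)$ with $0\ne v\in E_0$. Then $\varepsilon(g)$ can be arbitrarily small, but the conclusion of Theorem 1 fails. Indeed, conjugating $\Phi$ by dilations would give in the limit an isometry from $g_h$ to $g$ at bounded distance from the identity. Some isometry of $g_h$ would then act on $N$ as $e^{v/2}$, which is not a similarity.

Fix $y_0\in U$. We identify a neighbourhood of $y_0$ with a neighbourhood of the identity of $N$, in such a way that
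$$\tilde e_a=\sum_b\big(\sigma_{ab}(y)+x\sigma'_{ab}(y)\big)e_b,\qquad\sigma(y_0)=1,\tag{9}$$
and $\sigma-1$ has entries only in the block $d_a=d_b=1$. In the complex case this is Darboux's theorem for the contact form dual to $\tilde Y_T$, followed by a linear symplectic map.

Decompose
$$u=v+\psi(v)+w,\qquad v=\Pi u,\qquad z=v+w,$$
so that $Dz=(ez,w)$.

**Lemma 5.3.** *Near $(0,y_0)$ the function $z$ satisfies an equation of the form (4), with*
$$|F|\le C(|\sigma-1|+|z|)\,|Dz|,\qquad|f|\le C(|Dz|^2+x).$$

*Proof.* Substitute (9) and $u=z+\psi(\Pi z)$ in (5). Expand $\mathsf b^a$ and $\mathsf c$ around $v+\psi(v)$, and use Lemma 5.1. We obtain
$$\sum\alpha^{ab}(\sigma,z)e_ae_bz+\sum\beta^a(\sigma,v)e_az+A(v)w=O(|Dz|^2+x).\tag{10}$$
The left side is $Lz$ when its coefficients are evaluated at $(\sigma,z)=(1,0)$. The coefficient $\beta^0$ does not depend on $\sigma$. Since $v+\psi(v)$ is fixed by $\iota$, the matrices $\beta^0$ and $A(v)$ commute with $\iota$, and $\beta^i$ anticommutes with $\iota$ when $d_i=1$.

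Put $S(v)=\beta^0\Pi+A(v)(1-\Pi)$. This matrix commutes with $\iota$, and $S(0)=Q\Pi+A$ is invertible. Multiply (10) by $S(0)S(v)^{-1}$. The properties above persist, and now
$$\beta^0\Pi=Q\Pi,\qquad A(v)w=Aw.$$
The difference between $Lz$ and the left side of (10) is then a sum of terms of three kinds, each with a smooth coefficient $k(\sigma,z)$ vanishing at $(1,0)$.

1. Terms $k\,e_a\zeta$, where $\zeta$ is $e_bz$ or $w$. They equal $e_a(k\zeta)+O(|Dz|^2+x)$, because $e_a\sigma=O(x)$.
2. In the complex case, a term $k\,e_Tv$. It is a sum of terms of the first kind, since $e_T$ is a multiple of a commutator.
3. The terms $(B_i-\beta^i)e_iv$ with $d_i=1$. They lie in the $(-1)$-eigenspace of $\iota$, hence in $E_1$, and they make up $F_*$. ∎

The quadratic term $f$ will be controlled by an integral estimate on Carleson boxes. This device is familiar from critical parabolic problems with bounded data, as in Koch and Lamm [KL].

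**Proposition 5.4.** *One has $u\in C^\infty_1$.*

*Proof.* Let $\|\cdot\|$ be the Euclidean or Korányi norm on $N$, and put
$$K_r(y_1)=\{x<r,\ \|y_1^{-1}y\|<r\},\qquad\mathsf m=|z|+|Dz|.$$
We claim that there is $\tau\in(0,1)$ such that, for all $y$ near $y_0$ and all small $\rho$,
$$\mathsf m(\tau\rho,y)\le\tfrac12\,\omega,\qquad\text{where }\omega=\rho+\sup_{K_{2\rho}(y)}\mathsf m.\tag{11}$$

A left translation of $X$ takes $K_{2\rho}(y)$ to the box $K_2$ centred at the identity of $N$. There (4) holds with
$$|F|\le\epsilon|Dz|,\qquad|f|\le C(|Dz|^2+\rho x).$$
Both $\epsilon$ and $\omega$ tend to $0$ as $(\rho,y)\to(0,y_0)$.

*Truncation.* Since $\mathsf m\to0$ at the boundary, we can choose an arbitrarily small $\theta>0$ such that $\mathsf m\le\omega^2$ on $K_2\cap\{x\le2\theta\}$. For $1\le r<r'\le2$ and $s=r'-r$, let $\chi=\chi_1(x,y)\chi_2(x/\theta)$, where:

- $\chi_1$ is smooth up to $x=0$, equals $1$ on $K_r$, vanishes outside $K_{r'}$, and satisfies $|e\chi_1|+|ee\chi_1|\le Cs^{-2}x$;
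- $\chi_2$ vanishes on $(0,1]$ and equals $1$ on $[2,\infty)$.

Then $\chi z$ satisfies (4) with data $\chi F$ and $\tilde f$, where $\tilde f$ vanishes outside $K_2$ and
$$|\tilde f|\le C\chi|Dz|^2+C\omega^2\,\mathbf 1_{\{\theta\le x\le2\theta\}}+C\omega s^{-2}x.\tag{12}$$
The slab $K_2\cap\{\theta\le x\le2\theta\}$ has $\nu$-measure independent of $\theta$.

*The integral estimate.* Put $\mathcal D(r)=\int_{K_r\cap\{x\ge2\theta\}}|Dz|^2d\nu$, which is finite. We have $\int\chi|Dz|^2d\nu\le\mathcal D(r')+C\omega^4$. Hence
$$\|\tilde f\|_1\le C\mathcal D(r')+C\omega s^{-2},\qquad\|\tilde f\|_2^2\le C\omega^2\mathcal D(r')+C\omega^2s^{-4}.$$
Lemma 2.3 gives
$$\mathcal D(r)\le C(\epsilon^2+\omega)\,\mathcal D(r')+C\omega^2s^{-4}.$$
We may assume $C(\epsilon^2+\omega)\le1/32$. Iterating along $r_j=2-2^{-j-1}$, we obtain
$$\mathcal D(3/2)\le C\omega^2,\tag{13}$$
with $C$ independent of $\theta$.

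*The pointwise estimate.* Take $r=1$ and $r'=3/2$. Let $p$ be the point at height $\tau$ above the centre of the box, and let $q\in B(p,1)$. For $\tau$ small and $\theta\ll\tau$ we have $\chi(q)=1$, so $z(q)=GL(\chi z)(q)$.

By Lemma 2.2, the terms in $\chi F$ contribute at most $C\epsilon\omega$. Since $G$ is of type $1$, the last term of (12) contributes at most $C\tau\omega$. By (13), the first two terms of (12) are $O(\omega^2)$ both in $L^\infty$ and in $L^1(\nu)$. Now (2) gives $|G(q,q')|\le C(x(q')/x(q))^Q$ outside $B(q,1)$, and $x^Qd\mathrm{vol}=d\nu$. So these two terms contribute at most $C\tau^{-Q}\omega^2$.

Interior estimates for (6) now give
$$\mathsf m(p)\le C(\epsilon+\tau+\tau^{-Q}\omega)\,\omega.$$
Choosing first $\tau$, then the neighbourhood of $(0,y_0)$, proves (11).

*Conclusion.* For $y_1$ near $y_0$ let $\mathsf M(t)=\sup_{K_t(y_1)}\mathsf m$. By (11),
$$\mathsf M(t)\le\tfrac12\mathsf M(3t/\tau)+t/\tau$$
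for small $t$. Hence $\mathsf M(t)\le Ct^\delta$ for some $\delta\in(0,1)$, uniformly in $y_1$. Interior estimates give $u\in C^\infty_\delta$, and Lemma 3.1 applied to (6) gives $u\in C^\infty_1$. ∎

## 6. Tangential derivatives and the expansion

We return to all four geometries. The tangential derivatives of a given order are estimated together, as one system. No vector field preserving $H$ is then needed, which matters in the quaternionic case.

**Proposition 6.1.** *One has $u\in\mathcal A^1$.*

*Proof.* Adding $x^ku_k(y)$, $k\geq1$, to a smooth tensor which vanishes at $x=0$ changes $\mathcal F$ by
$$x^k\big(k(Q-k)+A\big)u_k+O(x^{k+1}).$$
The matrix is invertible for $0<k<Q$. So there is $\bar u=\sum_{k=1}^{Q-1}x^ku_k(y)$ with $\mathcal F(\bar u)=O(x^Q)$.

Fix $\delta=Q-\frac12$, which is larger than every $d_i$. The remainder $r=u-\bar u$ satisfies an equation of the form (6) with right side $-\mathcal F(\bar u)$, so $r\in C^\infty_\delta$ by Lemma 3.1. Write its equation as $\mathcal G(x,y,j^2r)=0$, with $\mathcal G$ smooth and $\mathcal G(x,y,0)=O(x^Q)$.

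Suppose that $\partial_y^\beta r\in C^\infty_\delta$ for $|\beta|<l$, and let $r_l=(\partial_y^\beta r)_{|\beta|=l}$. Then $r_l\in C^\infty_{\delta-\max d_i}$, and this weight is positive. The commutator $[\partial_{y_k},\tilde e_a]$ is $x$ times a smooth combination of the $\partial_{y_j}$. Hence, for $|\beta|=l$ and any word $\tilde e^I$ in the $\tilde e_a$,
$$\partial_y^\beta\tilde e^Ir=\tilde e^I\partial_y^\beta r+x\sum_{|J|<|I|,\ |\beta'|\le l}c_{J\beta'}\,\tilde e^J\partial_y^{\beta'}r,$$
with smooth coefficients.

Apply every $\partial_y^\beta$ with $|\beta|=l$ to the equation. The terms containing $r_l$ form a linear system $Pr_l$. It differs from a direct sum of copies of $\tilde L$ by an operator with coefficients in $C^\infty_1$. The other terms lie in $C^\infty_\delta$, by the chain rule and the induction hypothesis. Lemma 3.1 gives $r_l\in C^\infty_\delta$. Thus $r\in\mathcal A^\delta$, and $u\in\mathcal A^1$. ∎

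Let $\mathcal E$ be the additive monoid generated by $1$ and the upper critical weights. The following statement is the precise form of Theorem 1. Its deduction from Proposition 6.1 is the usual ODE argument, as in [LM, BH].

**Theorem 6.2.** *There are smooth tensors $u_{\mu l}$ on $U$, finitely many for each $\mu\in\mathcal E\setminus\{0\}$, such that for every $\delta$*
$$u-\sum_{\mu\le\delta}\sum_lu_{\mu l}(y)\,x^\mu(\log x)^l\in\mathcal A^\delta.$$

*Proof.* Let $\mathcal I=-e_0^2+Qe_0+A$ and $Ju=(e_0^j\partial_y^\beta u)_{j+|\beta|\le2}$. The equation reads
$$\mathcal Iu=x\,\mathcal G_1(x,y,Ju)+\mathcal G_2(y,Ju),$$
where $\mathcal G_1,\mathcal G_2$ are smooth and $\mathcal G_2$ vanishes to second order at $Ju=0$.

Let $\mathcal P\subset\mathcal A^{1/2}$ be the space of finite sums of the form in the statement. Suppose that $u\in\mathcal P+\mathcal A^\delta$ with $\delta\ge1$; this holds for $\delta=1$. By Taylor's formula, $\mathcal Iu\in\mathcal P+\mathcal A^{\delta+1/2}$. Choose $\delta'\in(\delta+\frac14,\delta+\frac12)$ which is not a critical weight.

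On an eigenspace of $A$ we have $\mathcal I=-(e_0-\mu')(e_0-\mu'')$, with $\mu'\le0<\mu''$. Each factor $e_0-\mu$ maps $\mathcal P$ onto $\mathcal P$. It also maps $\mathcal A^{\delta'}$ onto $\mathcal A^{\delta'}$: integrate from $0$ if $\mu<\delta'$, and from a fixed $x_1>0$ otherwise. So modulo $\mathcal P+\mathcal A^{\delta'}$, the corresponding component of $u$ equals $a'(y)x^{\mu'}+a''(y)x^{\mu''}$.

Since $u\to0$, we have $a'=0$. Evaluating at $x_1$ shows that $a''$ is smooth. Thus $u\in\mathcal P+\mathcal A^{\delta'}$, and we iterate. ∎

*Proof of Theorem 2.* Along the boundary,
$$x^2g=a^2dx^2+b^2\,\gamma(dy+Z\,dx,\,dy+Z\,dx),$$
with continuous functions $a,b>0$ and a continuous vector field $Z$. Let $\tilde b,\tilde Z$ be mollifications of $b,Z$ at scale $x$. They are continuous up to the boundary, and $x\,\partial\tilde b$ and $x\,\partial\tilde Z$ tend to $0$. Therefore
$$(x,y)\mapsto\big(x/\tilde b,\ \exp_y(x\tilde Z)\big)$$
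is a $C^1$ change of coordinates near the boundary, smooth for $x>0$. After it, $x^2g=a^2dx^2+\gamma+o(1)$.

The dilates of $g$ at a boundary point $y$ converge in $C^0_{\rm loc}$ to a metric of constant curvature $-a(y)^{-2}$. By the harmonic radius estimate quoted in Lemma 4.1, the convergence is smooth on small balls, up to diffeomorphisms and subsequences. So the limit has Einstein constant $-(n-1)$, and $a=1$. Thus $\varepsilon(g)=0$ and Theorem 1 applies. Since $\Phi^*g_0$ is comparable to $g_0$ and $x\circ\Phi$ to $x$, the map $\Phi$ is locally bi-Lipschitz up to the boundary.

It remains to pass to geodesic coordinates, as in [GL, CDLS]. For $\hat x=xe^\phi$, the equation $|d\hat x/\hat x|_{\Phi^*g}=1$ takes the form
$$\partial_x\phi=K(x,y,\partial_y\phi),\qquad\phi|_{x=0}=0.$$
Here $K$ is bounded and polyhomogeneous in $x$, and smooth in the other variables. Solve the characteristic ODE, with $x$ as time and initial point $\hat y$. The $k$-th Picard iterate is polyhomogeneous and differs from the solution by an element of $\mathcal A^k$. So the solution is polyhomogeneous, and by Taylor's formula so is the change of variables to $(\hat x,\hat y)$.

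In these coordinates the metric is $x^{-2}(dx^2+\gamma_x)$, with $\gamma_x-\gamma\in\mathcal A^1$ polyhomogeneous. The form of the expansion now follows from the formal analysis of the Einstein equation in this gauge, which is local on $\Sigma$: see [FG] and the last step of the proof of [CDLS, Theorem A]. ∎

## 7. Convergence for analytic data

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let the structure at infinity be analytic near $y_0$. The frame $\tilde Y_i$ and the chart (9) can be chosen analytic, with $y_0=0$.

We use only the following facts. The function $u\in\mathcal A^1$ solves an equation $\mathcal F(x,y,j^2u)=0$, where $\mathcal F$ is analytic near the origin and
$$\mathcal F=\tilde Lu+O(x)+O(|j^2u|^2).\tag{14}$$
Everything below remains valid if $L$ is replaced by a scalar operator $\Delta+a$ with $a>0$. Solving for $e_0^2u$, we can write the equation as
$$e_0^2u=\mathcal H(x,y,\mathcal Ju),\qquad\mathcal Ju=(u,\ e_0u,\ x\partial_yu,\ x\partial_ye_0u,\ x^2\partial_y^2u),\tag{15}$$
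with $\mathcal H$ holomorphic near the origin.

We first prove analyticity in $y$, by the parameter trick of Angenent [Ang] in the localized form of [EPS]. In the complex case the truncated translations used there do not preserve $H$. We replace them by flows of piecewise polynomial contact fields, which are only finitely differentiable but depend analytically on the parameter. Localization adapted to the contact structure is also the basis of Tartakoff's proof of analytic hypoellipticity [Tar].

**Lemma 7.1.** *For small $x$, the function $u(x,\cdot)$ extends holomorphically to a polydisc independent of $x$. The expansion of Theorem 6.2 holds on this polydisc, with holomorphic coefficients.*

*Proof.* Let $|y|$ be the Euclidean norm in exponential coordinates on $N$. For $\xi\in\mathbb R^{n-1}$ define a polynomial vector field $V_\xi$ as follows. In the real case, $V_\xi=(1-|y|^2)^{10}\,\xi\cdot\partial_y$. In the complex case, $V_\xi$ is the contact field with Hamiltonian $(1-|y|^2)^{10}\ell_\xi$, where $\ell_\xi$ is the affine function on $\mathfrak n_1$ with coefficients $\xi$. In both cases $\xi\mapsto V_\xi(0)$ is an isomorphism, and $V_\xi$ vanishes to order at least $9$ on the unit sphere.

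For small complex $\xi$, the time-one flow $\vartheta_\xi(y)$ of $V_\xi$ is holomorphic in $(\xi,y)$, for $y$ near the closed real unit ball. The difference $\vartheta_\xi(y)-y$ vanishes to order at least $9$ on the sphere. Extend $\vartheta_\xi$ by the identity outside the ball. It is then holomorphic in $\xi$ with values in $C^8$, and for real $\xi$ it is a diffeomorphism of $N$ preserving $H$.

Put $\Theta_\xi(x,y)=(x,\vartheta_{\zeta(x)\xi}(y))$, where $\zeta$ is smooth, equals $1$ for $x\le\frac12$ and vanishes for $x\ge1$. Then $\Theta_\xi$ is the identity outside $K=\{x\le1,\ |y|\le1\}$. For real $\xi$,
$$\Theta_\xi^*e_a=\sum_bm_{ab}(\xi)\,e_b.$$
A negative power of $x$ could occur only in the $e_T$-component of a horizontal field. For $x\le\frac12$ that component vanishes, since $H$ is preserved. Thus the $m_{ab}$ are holomorphic in $\xi$, with values in functions of class $C^4$ up to $x=0$.

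After a dilation by a small factor $\rho$, the equation holds on a fixed neighbourhood of $K$, where its linearization at $u$ is $L+O(\rho)$. For real $\xi$, the $E$-valued function $u\circ\Theta_\xi$ solves the equation $\mathcal F_\xi=0$ obtained on replacing $(x,y)$ by $\Theta_\xi(x,y)$ and $e_a$ by $\sum m_{ab}e_b$.

Let $\chi$ be a cutoff supported in this neighbourhood and equal to $1$ near $K$. Define
$$\mathcal T(\xi,h)=\chi\,\mathcal F_\xi(u+h)+(1-\chi)Lh.$$
By (14), $\mathcal T$ is a holomorphic map from a neighbourhood of $0$ in $\mathbb C^{n-1}\times xC^{2,\alpha}(X)$ to $xC^\alpha(X)$. Its derivative in $h$ at the origin is $L+O(\rho)$, which is invertible by Lemma 2.1. So the small zeros of $\mathcal T$ form the graph of a holomorphic map $\xi\mapsto h(\xi)$.

For real $\xi$, the function $h_\xi=u\circ\Theta_\xi-u$ is supported in $K$, so $\mathcal T(\xi,h_\xi)=0$. It is $O(|\xi|)$ in $xC^{2,\alpha}$, because $u\in\mathcal A^1$. Hence $h_\xi=h(\xi)$. For $x\le\frac12$ we have $h_\xi(x,0)=u(x,\vartheta_\xi(0))-u(x,0)$, and $\xi\mapsto\vartheta_\xi(0)$ is a local biholomorphism. This gives the holomorphic extension, with $e_0^ju=O(x)$ for $j\le2$.

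Equation (15) persists by analytic continuation. With Cauchy's estimates it gives $e_0^j\partial_y^\beta u=O(x)$ for all $j,\beta$, locally uniformly on the polydisc. The proof of Theorem 6.2 now applies with $y$ complex. ∎

The second step belongs to the theory of Fuchsian equations, compare [Kic]. Since our exponents may be irrational, we give a direct proof. It uses a Banach algebra of majorants of the kind introduced for the Goursat problem [Wag].

**Lemma 7.2.** *Let $u=O(x)$ solve an equation of the form (15), and suppose that it has a polyhomogeneous expansion on a complex polydisc, as in Lemma 7.1. Then the expansion converges absolutely to $u$ near the origin.*

*Proof.* Fix $\varrho$ such that the expansion of $u$, and the Taylor series of $\mathcal H$ in all its variables, are valid on polydiscs of radius $2\varrho$. Let $k$ be a large integer, and let $u_k$ be the sum of the terms of exponent less than $k$. Choose $C_0\ge1$ such that $l\le C_0\mu$ for every term $x^\mu(\log x)^l$ of $u_k$.

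For $0<x_0<\varrho$, let $\mathcal W$ be the space of series $\sum a_{\mu l\beta}\,x^\mu(\log x)^ly^\beta$, with $\mu$ in the monoid generated by $1$ and the exponents of $u$, with $l\le C_0\mu$, and with finite norm
$$\sum|a_{\mu l\beta}|\;x_0^\mu\,(2C_0)^l\,\varrho^{|\beta|}\binom{\lfloor\mu\rfloor+|\beta|}{|\beta|}^{-1}.$$
Vandermonde's inequality $\binom{i+i'}{j+j'}\ge\binom ij\binom{i'}{j'}$ shows that $\mathcal W$ is a Banach algebra. The binomial coefficient is at most $2^{\mu+|\beta|}$. So the series of $\mathcal W$ converge absolutely for $|y_i|\le\varrho/2$, $x\le1/e$ and $x|\log x|^{C_0}\le x_0/2$.

On terms of exponent $\mu>0$, the operator $x\partial_{y_i}$ has norm at most $(\mu+1)x_0/\varrho$. The operator
$$e_0^{-1}\big(x^\mu(\log x)^l\big)=x^\mu\sum_j\frac{(-1)^j\,l!}{(l-j)!\,\mu^{j+1}}(\log x)^{l-j}$$
has norm at most $2/\mu$. Let $\mathcal W_k$ be the closed ideal of series with exponents at least $k$. On $\mathcal W_k$, the norm of $\mathcal Je_0^{-2}$ is therefore at most $C(1/k+x_0/\varrho)$, where $C$ depends only on the dimension.

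Consider
$$\Xi(f)=\mathcal H\big(x,y,\mathcal J(u_k+e_0^{-2}f)\big)-e_0^2u_k.$$
The full expansion of $u$ solves (15) formally, so $\Xi$ takes small elements of $\mathcal W_k$ into $\mathcal W_k$. As $x_0\to0$, the norms of $\mathcal Ju_k$ and $\Xi(0)$ tend to $0$. Taking first $k$ large and then $x_0$ small, we see that $\Xi$ is a contraction of a small ball. Its fixed point $f$ gives a convergent solution $\hat u=u_k+e_0^{-2}f$ of (15), with $u-\hat u\in\mathcal A^{k-1}$ on the polydisc of radius $\varrho/2$.

It remains to show that $h=u-\hat u$ vanishes. The vector $Z=(h,e_0h,x\partial_yh)$ satisfies a linear system
$$x\partial_xZ=aZ+\sum b_i\,x\partial_{y_i}Z.$$
Its coefficients are holomorphic in $y$ and, for small $x$, bounded by a constant independent of $k$.

For $Z=\sum Z_\beta y^\beta$, the norms $\|Z\|_s=\sum|Z_\beta|s^{|\beta|}$ are submultiplicative and satisfy $\sum_i\|\partial_{y_i}Z\|_s=\partial_s\|Z\|_s$. So for a constant $c$ independent of $k$, the locally Lipschitz function $\mathsf n(x)=\|Z(x)\|_{\varrho/4-cx}$ satisfies $x\,\mathsf n'\le c\,\mathsf n$ for small $x$. Thus $x^{-c}\mathsf n$ is nonincreasing. If $k>c+1$ it tends to $0$ with $x$, so it vanishes identically. ∎

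*Proof of Theorem 3.* For the expansion of Theorem 1, apply Lemmas 7.1 and 7.2.

In the real case, the ODE defining the geodesic coordinates is now holomorphic in the variables other than $x$. So $\gamma_x-\gamma$ has a polyhomogeneous expansion on a complex polydisc. The tangential Einstein equations express $e_0^2\gamma_x$ analytically in terms of $\gamma_x$, $e_0\gamma_x$ and $x^2\operatorname{Ric}(\gamma_x)$. They have the form (15), and Lemma 7.2 applies.

Consider finally the Cheng–Yau potential. The assertion does not depend on the analytic defining function $t$. After multiplying $t$ by a positive analytic function, we may assume that
$$J_t:=t^{m+1}\det\big((-\log t)_{j\bar k}\big)=1+O(t).$$
Choose analytic coordinates $(t,y)$ with $d^ct(\partial_t)=0$ on the boundary, and put $x=\sqrt t$.

The field $t\,\partial$ is an analytic combination of the $\tilde e_a$, for every coordinate field $\partial$. It follows that the complex structure and the form $\omega_t=-i\partial\bar\partial\log t$ have analytic coefficients in the frame $\tilde e_a$. For suitably normalized contact and Levi forms, the metric $\sum(-\log t)_{j\bar k}\,dz^jd\bar z^k$ equals $g_0+O(x)$.

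The function $u=\varphi+\log t$ solves
$$\log\frac{(\omega_t+i\partial\bar\partial u)^m}{\omega_t^m}-(m+1)u+\log J_t=0.$$
Multiplied by $-4$, this equation has the form (14), with $L=\Delta+4(m+1)$. By the theorem of Lee and Melrose [LM], $u$ has an asymptotic expansion in $t$ and $t^{m+1}\log t$, which can be differentiated term by term. Its constant term vanishes because $J_t=1$ on the boundary. Hence $u\in\mathcal A^1$, and Lemmas 7.1 and 7.2 show that the expansion converges absolutely to $u$. It is therefore a convergent power series in $(y,t,t^{m+1}\log t)$. ∎
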